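\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{sectsty}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\sectionfont{\centering}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\smax}{\sigma_{\max}}
\newcommand{\cM}{\mathcal M}

\title{Oriented Discrepancy of Hamilton Cycles\\ without Degree Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a cycle $C$ in an oriented graph, let $\smax(C)$ count the edges of $C$ that point in the more frequent direction. Chang, Cheng, Wang, Wei and Yan showed that an $n$-vertex oriented graph $G$ satisfying Ore's condition $\sigma_2(G)\ge n$ has a Hamilton cycle with $\smax(C)\ge\sigma_2(G)/2-o(n)$. We remove the degree condition and strengthen the bound. Let $\alpha_s(G)$ be the largest order of an induced subgraph with maximum degree at most $s$. We prove that, for every $\gamma>0$, every sufficiently large oriented graph that has a Hamilton cycle has one with
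\[
\smax(C)\ge n-\alpha_{\gamma n}(G)-\gamma n .
\]
For example, if $G$ has $d$ vertices of degree at least $d$, then we obtain $\smax(C)\ge d-o(n)$. The theorem gives asymptotic forms of both Ore-type conjectures of Ai et al., including the one that predicts $\smax(C)\ge n-\delta(G)$. When $\sigma_2(G)\ge(1+\eta)n$, we prove the finer bound $n-\alpha_s(G)-O_\eta(n\log s/s)$ for all $2\le s\le n$. For fixed $s$, this error term is optimal up to a factor $O(\log s)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A discrepancy problem for graphs asks for a copy of a given subgraph on which a two-coloring of the edges is far from balanced. Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} treated spanning trees of complete graphs, and Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} treated Hamilton cycles in graphs of large minimum degree. In the oriented version, due to Gishboliner, Krivelevich and Michaeli \cite{GKM}, the edges carry directions, and one looks for a Hamilton cycle along which most of them point the same way.

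Throughout, degrees, adjacency, paths and cycles in an oriented graph $G$ refer to its underlying graph. In particular, $G$ is \emph{Hamiltonian} if its underlying graph is. For a path or cycle $C$ with a chosen direction of traversal, $\sigma^+(C)$ and $\sigma^-(C)$ count the edges pointing forward and backward, and $\smax(C):=\max\{\sigma^+(C),\sigma^-(C)\}$. Freschi and Lo \cite{FL} proved the following extension of Dirac's theorem, which had been conjectured in \cite{GKM}.

\begin{theorem}[\cite{FL}]\label{thm:FL}
Every oriented graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ has a Hamilton cycle $C$ with $\smax(C)\ge\delta(G)$.
\end{theorem}

They also asked for a corresponding extension of Ore's theorem \cite{Ore}. Write $\sigma_2(G)$ for the least value of $d(x)+d(y)$ over distinct non-adjacent vertices $x,y$, with $\sigma_2(G):=2(n-1)$ for a tournament. Ai et al.\ \cite{Ai} proposed two answers and showed that each would be sharp.

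\begin{conjecture}[\cite{Ai}]\label{conj:Ai}
Let $G$ be an oriented graph on $n\ge3$ vertices with $\sigma_2(G)\ge n$. Then
\begin{itemize}
\item[\textnormal{(a)}] $G$ has a Hamilton cycle $C$ with $\smax(C)\ge\sigma_2(G)/2$;
\item[\textnormal{(b)}] $G$ has a Hamilton cycle $C$ with $\smax(C)\ge\max\{\delta(G),n-\delta(G)\}$.
\end{itemize}
\end{conjecture}

They proved (b) under the stronger hypothesis $\sigma_2(G)\ge n+\delta(G)-2$. Chang, Cheng, Wang, Wei and Yan \cite{CCWWY} then obtained (a) asymptotically.

\begin{theorem}[\cite{CCWWY}]\label{thm:CCWWY}
For every $\gamma>0$ and all sufficiently large $n$, every oriented graph $G$ on $n$ vertices with $\sigma_2(G)\ge n$ has a Hamilton cycle $C$ with $\smax(C)\ge\max\{n/2,\sigma_2(G)/2-\gamma n\}$.
\end{theorem}

The extremal examples for all these statements use the same obstruction. If $S$ is an independent set and all edges at $S$ point away from $S$, then a Hamilton cycle enters every vertex of $S$ along a backward edge, whichever way it is traversed. Hence every Hamiltonian graph has an orientation $G$ in which
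\begin{equation}\label{eq:upper}
\smax(C)\le n-\alpha(G)\quad\text{for every Hamilton cycle }C,
\end{equation}
where $\alpha(G)$ is the independence number. For $s\ge0$, put
\[
\alpha_s(G):=\max\{|S|:S\subseteq V(G),\ \Delta(G[S])\le s\},
\]
so that $\alpha_0(G)=\alpha(G)$. Our main theorem says that nearly independent sets are, asymptotically, the only obstruction. No degree condition is needed.

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there is $n_0$ such that every Hamiltonian oriented graph $G$ on $n\ge n_0$ vertices has a Hamilton cycle $C$ with
\[
\smax(C)\ge n-\alpha_{\gamma n}(G)-\gamma n .
\]
\end{theorem}

By \eqref{eq:upper}, the bound is asymptotically best possible for every underlying graph in which $\alpha_{\gamma n}$ is close to $\alpha$, such as any Hamiltonian blow-up of a fixed graph. Gerke et al.\ \cite{Gerke} studied the role of the independence number itself, and showed that five backward edges suffice when $G$ is $2$-connected and $\alpha(G)\le2$. Theorem~\ref{thm:main} becomes false if $\alpha_{\gamma n}$ is replaced by $\alpha$, even when $\delta(G)\ge4n/7$; see Proposition~\ref{prop:circle}.

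To pass from sparse sets to degrees, define
\[
\rho(G):=\max\{|S|-\Delta(G[S]):\emptyset\ne S\subseteq V(G)\}.
\]
Thus $\rho(G)-1$ is the degeneracy of the complement of the underlying graph, and $\alpha_s(G)\le\rho(G)+s$.

\begin{corollary}\label{cor:degrees}
For every $\gamma>0$ and all sufficiently large $n$, every Hamiltonian oriented graph $G$ on $n$ vertices has a Hamilton cycle $C$ with $\smax(C)\ge n-\rho(G)-\gamma n$. Moreover, $n-\rho(G)\ge d$ in each of the following cases:
\begin{itemize}
\item[\textnormal{(i)}] at least $d$ vertices have degree at least $d$;
\item[\textnormal{(ii)}] $d\le n-1$, and $\max\{d(x),d(y)\}\ge d$ for all distinct non-adjacent $x,y$;
\item[\textnormal{(iii)}] $\sigma_2(G)\ge n$ and $d=n-\delta(G)$.
\end{itemize}
\end{corollary}

Case (i) can be combined with any sufficient condition for Hamiltonicity, for instance the degree sequence conditions of P\'osa and Chv\'atal. Case (ii) contains Theorem~\ref{thm:CCWWY}, and replaces the average of the two degrees by their maximum. Cases (i) and (iii) prove Conjecture~\ref{conj:Ai}(b) up to $o(n)$ in its whole range. Theorem~\ref{thm:main} also gives stability: if no Hamilton cycle has $\smax(C)>\sigma_2(G)/2+\gamma n$, then some $n-\sigma_2(G)/2-2\gamma n$ vertices induce a subgraph with maximum degree at most $\gamma n$.

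Our second theorem applies when Ore's condition holds with room to spare. It allows much sparser sets and has an explicit error term.

\begin{theorem}\label{thm:ore}
For every $\eta>0$ there is $K$ such that the following holds. If $G$ is an oriented graph on $n\ge3$ vertices with $\sigma_2(G)\ge(1+\eta)n$, and $s$ is an integer with $2\le s\le n$, then $G$ has a Hamilton cycle $C$ with
\[
\smax(C)\ge n-\alpha_s(G)-K\,\frac{n\log s}{s}.
\]
In particular, $G$ has a Hamilton cycle $C$ with $\smax(C)\ge n-\rho(G)-O_\eta(\sqrt{n\log n})$.
\end{theorem}

For every fixed $s$, an error term of order $n/s$ is necessary (Proposition~\ref{prop:circle}). Both of our theorems have error terms, and we do not prove either part of Conjecture~\ref{conj:Ai} exactly.

\smallskip
\noindent\textbf{Organization:}
Section~\ref{sec:prelim} fixes notation and describes the method, and Section~\ref{sec:tools} contains the tools. Theorem~\ref{thm:main} and Corollary~\ref{cor:degrees} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:ore} in Section~\ref{sec:ore}. Section~\ref{sec:remarks} gives two constructions and a conjecture.

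\section{Preliminaries and proof overview}\label{sec:prelim}

\subsection{Notation}

We write $xy$ for an edge directed from $x$ to $y$, and $N(S)$ for the set of vertices adjacent to some vertex of $S$. For an ordered pair $(x,y)$ of adjacent vertices of an oriented graph, put
\[
c(x,y):=\begin{cases}0&\text{if $xy$ is an edge},\\1&\text{if $yx$ is an edge},\end{cases}
\qquad f(x,y):=1-2c(x,y).
\]
Then $c(x,y)+c(y,x)=1$ and $f(x,y)=-f(y,x)$. For a traversed path or cycle $P$, let $f(P):=\sigma^+(P)-\sigma^-(P)$. A traversed Hamilton cycle $C$ has $\sigma^+(C)=(n+f(C))/2$. Components and bipartiteness also refer to the underlying graph. We write $[k]=\{1,\dots,k\}$ and $X^\pm:=X\times\{-,+\}$, and $\log$ is to base $2$. A hierarchy $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\subsection{Proof Strategy}

The proof in \cite{CCWWY} uses the degree condition to build a Hamilton cycle from scratch by absorption. Without such a condition, we have to start from a given Hamilton cycle $C_0$ and modify it while keeping it connected. We regard each edge of $C_0$ as a pair of half-edges, called ports. The proof of Theorem~\ref{thm:main} has four steps.

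\smallskip
\textbf{$\bullet$ Step 1: A reduced graph of ports.} We apply the Regularity Lemma to the set of \emph{edges} of $C_0$, and split the clusters at random into groups of bounded size.

\smallskip
\textbf{$\bullet$ Step 2: A fractional solution.} In each group, a linear program decides how many edges of $C_0$ to cut and how to rejoin their ports. Duality bounds its cost by an independence number.

\smallskip
\textbf{$\bullet$ Step 3: Switching.} We carry out the fractional solution by many bounded switches. Each one preserves the property of being a Hamilton cycle, but may reverse long segments.

\smallskip
\textbf{$\bullet$ Step 4: Choosing directions.} The new edges lie in complete bipartite graphs, so the segments between them can be reordered. An Euler tour gives an order in which the new edges are traversed as prescribed.

\smallskip
Theorem~\ref{thm:ore} uses the same duality argument, with entropy in place of regularity.

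\section{Useful lemmas and tools}\label{sec:tools}

\subsection{Regularity and embedding tools}

A bipartite graph with classes $A,B$ is \emph{$\varepsilon$-regular} if its density differs by less than $\varepsilon$ from the density between $A'$ and $B'$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|>\varepsilon|A|$ and $|B'|>\varepsilon|B|$. A pair of disjoint sets $A,B$ is $\varepsilon$-regular in a digraph if the edges from $A$ to $B$ form an $\varepsilon$-regular bipartite graph, and so do those from $B$ to $A$. We use the Diregularity Lemma of Alon and Shapira \cite{AS} in its standard many-color form (see \cite{KS} for the passage to several colors).

\begin{lemma}[Diregularity Lemma]\label{lem:reg}
For all $\varepsilon>0$ and $k_0$ there is $k_1$ such that the following holds. Given four digraphs on a common set of $n\ge k_1$ vertices, this set has a partition $E_0,E_1,\dots,E_k$ such that $k_0\le k\le k_1$, $|E_0|\le\varepsilon n$, $|E_1|=\dots=|E_k|$, and all but at most $\varepsilon k^2$ pairs $E_i,E_j$ with $1\le i<j\le k$ are $\varepsilon$-regular in all four digraphs.
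\end{lemma}

In the following version of the usual embedding lemma, different edges may impose different bipartite graphs on the same pair of sets.

\begin{lemma}\label{lem:embed}
Let $1/m,\varepsilon\ll\beta,1/h$, and let $F$ be a graph on at most $h$ vertices. For $i\in V(F)$, let $A_i'\subseteq A_i$ be sets with $|A_i|=m$ and $|A_i'|\ge\beta m$. Suppose that for each $ij\in E(F)$ the sets $A_i,A_j$ are disjoint, and $H_{ij}$ is an $\varepsilon$-regular bipartite graph between them of density at least $\beta$. Then there are distinct $a_i\in A_i'$ with $a_ia_j\in E(H_{ij})$ for all $ij\in E(F)$.
\end{lemma}

\begin{proof}
Choose the $a_i$ one at a time, starting with $A_j'$ as the candidate set for each $j$. At each step, choose a candidate $a_i$ not chosen before such that, for every later neighbor $j$ of $i$, at least a $\beta/2$ fraction of the candidates for $j$ are adjacent to $a_i$ in $H_{ij}$. Discard the other candidates for $j$. Every candidate set keeps size at least $(\beta/2)^hm$, so by regularity at most $h\varepsilon m+h$ candidates are unsuitable at any step. Hence a choice always exists.
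\end{proof}

\subsection{Further auxiliary results}

We use Hoeffding's inequality \cite{Hoeffding} in the following form. If at most $r$ terms are sampled without replacement from a list of numbers in an interval of length $\ell$, then their sum exceeds its mean by at least $t$ with probability at most $\exp(-2t^2/(r\ell^2))$. The same bound holds for the lower tail. We also need two classical results.

\begin{lemma}[Woodall \cite{Woodall}]\label{lem:woodall}
A loopless digraph on $m\ge2$ vertices has a directed Hamilton cycle if $d^+(x)+d^-(y)\ge m$ whenever $x\ne y$ and $xy$ is not an edge.
\end{lemma}

\begin{lemma}[\cite{SK} and \cite{Egorychev,Falikman}]\label{lem:per}
Let $A$ be a non-zero, non-negative $n\times n$ matrix in which every positive entry occurs in a positive term of the permanent. Then $A(a,b)=\lambda_aB(a,b)\mu_b$ for some positive numbers $\lambda_a,\mu_b$ and some doubly stochastic matrix $B$. Every doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge e^{-n}$.
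\end{lemma}

The next lemma is where the independence number enters both proofs. It is in the spirit of the Gallai--Milgram theorem \cite{GM}, and of the duality between stable sets and winding numbers developed by Bessy and Thomass\'e \cite{BT} and by Charbit and Seb\H{o} \cite{CS}.

\begin{lemma}\label{lem:dual}
Let $J$ be an oriented graph, and let $u,v:V(J)\to\mathbb R$ satisfy $u(a)+v(b)\le c(a,b)$ for all ordered adjacent pairs $(a,b)$. Put $w:=u+v$. If some permutation $\tau$ of $V(J)$ satisfies $w(a)+w(\tau(a))\le1$ for all $a$, then $\sum_aw(a)\le\alpha(J)$.
\end{lemma}

\begin{proof}
Let $I_a$ be the image in $\mathbb R/\mathbb Z$ of the open interval $(-u(a),v(a))$, which is empty if $w(a)\le0$. Its measure is $\overline w(a):=\min\{1,\max\{0,w(a)\}\}$. Suppose that $a,b$ are adjacent, $p\in(-u(a),v(a))$ and $q\in(-u(b),v(b))$. Then
\[
c(a,b)-1=-c(b,a)\le-u(b)-v(a)<q-p<u(a)+v(b)\le c(a,b),
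\]
so $q-p$ is not an integer. Thus $I_a\cap I_b=\emptyset$. Every point of $\mathbb R/\mathbb Z$ therefore lies in at most $\alpha(J)$ of the sets $I_a$, and so $\sum_a\overline w(a)\le\alpha(J)$.

Finally, $w(a)+w(\tau(a))\le\overline w(a)+\overline w(\tau(a))$. Indeed, this holds termwise if both terms on the left are at most $1$, and otherwise the right side is at least $1$. Summing over $a$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ be an oriented graph with a Hamilton cycle $C_0=v_1\dots v_nv_1$. If $e$ is the edge of $C_0$ between $v_i$ and $v_{i+1}$, then its two \emph{ports} are the symbols $(e,-)$ and $(e,+)$, which are \emph{located} at $v_i$ and $v_{i+1}$, respectively. Exactly two ports are located at each vertex.

A \emph{pairing} is a partition of the $2n$ ports into pairs such that the two ports of each pair are located at adjacent vertices. Regarding each pair as an edge gives a loopless $2$-regular multigraph on $V(G)$. We call its components the \emph{cycles} of the pairing, and say that a port lies on the cycle containing its location. A pairing is \emph{Hamiltonian} if it has only one cycle. For example, the pairs $\{(e,-),(e,+)\}$ form a Hamiltonian pairing $\cM_0$.

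\begin{definition}
A \emph{frame} consists of a Hamiltonian pairing $\cM$, an oriented graph $\Gamma$ whose vertices, called \emph{classes}, are disjoint non-empty sets of ports, and a positive integer $y(T,T')$ for each ordered pair of adjacent classes, such that the following hold.
\begin{itemize}
\item[(F1)] If $TT'\in E(\Gamma)$, then $G$ has an edge from the location of every port of $T$ to the location of every port of $T'$.
\item[(F2)] Every class $T$ satisfies $\sum_{T'}y(T,T')=\sum_{T'}y(T',T)=|T|/2$.
\item[(F3)] If $T,T'$ are adjacent, then exactly $y(T,T')+y(T',T)$ pairs of $\cM$ join $T$ to $T'$.
\end{itemize}
The \emph{value} of the frame is the sum of $f(T,T')y(T,T')$ over all ordered adjacent pairs $(T,T')$ that lie in non-bipartite components of $\Gamma$.
\end{definition}

By (F2) and (F3), every port in a class is paired with a port in an adjacent class.

\subsection{Preparation for Theorem~\ref{thm:main}}

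We prove four lemmas. The first turns a frame into a Hamilton cycle, and the other three are used to construct a frame of large value.

\smallskip
\noindent\textbf{4.1.1 Direction and Switching Lemmas.}

\begin{lemma}[Direction Lemma]\label{lem:direction}
If there is a frame of value $\phi$, then $G$ has a traversed Hamilton cycle $C$ with $f(C)\ge\phi$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of classes in non-bipartite components of $\Gamma$. If $\mathcal T=\emptyset$, then $\phi=0$, and one of the two traversals of $C_0$ works. Otherwise, delete from $\cM$ all pairs whose ports lie in members of $\mathcal T$. What remains is a partition $\mathcal P$ of $V(G)$ into paths. Each path, even one consisting of a single vertex, has two unpaired \emph{end ports}, and the end ports are precisely the ports in members of $\mathcal T$.

Form a multigraph on $\mathcal T$, possibly with loops, in which each path gives an edge between the classes of its end ports. The degree of $T$ is the even number $|T|$, so this multigraph has an orientation in which every indegree equals the corresponding outdegree. This gives each path a first and a last port, so that each $T\in\mathcal T$ contains $|T|/2$ first ports and $|T|/2$ last ports. Reversing all paths preserves this property. We may therefore assume that
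\begin{equation}\label{eq:paths}
\sum_{P\in\mathcal P}f(P)\ge0.
\end{equation}

Define a directed multigraph $D$ with two nodes $T^{\rm in},T^{\rm out}$ for each $T\in\mathcal T$. A path with first port in $T$ and last port in $T'$ gives a \emph{path arc} from $T^{\rm in}$ to $(T')^{\rm out}$. Each ordered adjacent pair $(T,T')$ gives $y(T,T')$ \emph{link arcs} from $T^{\rm out}$ to $(T')^{\rm in}$. By (F2), both nodes of $T$ have indegree and outdegree $|T|/2$.

We claim that $D$ is weakly connected. Let $\Gamma'$ be a non-bipartite component of $\Gamma$. Since $y$ is positive in both directions, the link arcs belonging to $\Gamma'$ form, up to multiplicity, its bipartite double cover. This cover is connected because $\Gamma'$ is not bipartite. So all nodes belonging to $\Gamma'$ lie in one component of $D$. The Hamilton cycle given by $\cM$ alternates between paths of $\mathcal P$ and deleted pairs, and each deleted pair stays within one such $\Gamma'$. Hence all path arcs, and therefore all nodes, lie in one component of $D$.

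Thus $D$ has a directed Euler tour, which alternates between path arcs and link arcs. List the paths in the order of this tour. By (F1), the last vertex of each path is adjacent to the first vertex of the next, so we obtain a traversed Hamilton cycle $C$. Again by (F1), a link arc from $T^{\rm out}$ to $(T')^{\rm in}$ contributes $f(T,T')$ to $f(C)$. Hence $f(C)=\phi+\sum_Pf(P)\ge\phi$ by \eqref{eq:paths}.
\end{proof}

\begin{lemma}[Switching Lemma]\label{lem:switch}
Let $\cM$ be a Hamiltonian pairing. Let $B_1,\dots,B_\nu$ be disjoint sets of $2\nu+1$ edges of $C_0$ each, such that $\{(e,-),(e,+)\}\in\cM$ for all these edges $e$. Then one can select two edges from each $B_j$ so that the following holds.

Suppose that the $4\nu$ ports of the selected edges are partitioned into classes so that, for each $j$ and each sign, the two ports with that sign coming from $B_j$ lie in the same class. Suppose also that $\Gamma$ and $y$ are defined on these classes and satisfy \textnormal{(F1)} and \textnormal{(F2)}. Then these $4\nu$ ports can be paired anew, leaving the rest of $\cM$ unchanged, so that \textnormal{(F3)} holds and the resulting pairing is Hamiltonian.
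\end{lemma}

\begin{proof}
Fix a traversal of the cycle of $\cM$. In each $B_j$, keep $\nu+1$ edges that are all traversed from their minus port to their plus port, or all the other way. Now walk once around the cycle, in $\nu$ rounds. A round ends as soon as we have met, during that round, two kept edges of a set $B_j$ from which nothing has yet been selected, and we select these two edges. A round passes at most one kept edge of each other such set, so all $\nu$ rounds can be completed. For each $j$, let $P_j$ be the segment of the walk strictly between the two edges selected from $B_j$. It contains no selected edge, and it joins a plus port of one of these two edges to the minus port of the other.

Now let the classes, $\Gamma$ and $y$ be given. By (F1) and (F2), the $4\nu$ ports can be paired so that (F3) holds. Among all such choices, take one for which the resulting pairing $\cM'$ has the fewest cycles. Suppose that two ports $p,p'$ of the same class lie on different cycles, and let $q,q'$ be their partners. Replacing $\{p,q\},\{p',q'\}$ by $\{p,q'\},\{p',q\}$ gives a pairing by (F1), preserves (F3), and merges the two cycles. This is a contradiction. Hence every class lies on a single cycle of $\cM'$.

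In particular, the two minus ports coming from $B_j$ lie on one cycle, and so do the two plus ports. The segment $P_j$ is still present, so these cycles coincide. It follows that the two ports of every pair of $\cM$ lie on the same cycle of $\cM'$. Since $\cM$ is Hamiltonian, so is $\cM'$.
\end{proof}

\smallskip
\noindent\textbf{4.1.2 Fractional Lemma.}

Let $J$ be an oriented graph on $X^\pm$. A non-negative function $x$ on the ordered adjacent pairs of $J$ is \emph{balanced} if there are numbers $t_i\in[0,1]$, $i\in X$, such that
\[
\sum_bx(a,b)=\sum_bx(b,a)=t_i\qquad\text{for both }a\in\{(i,-),(i,+)\}.
\]
The two signs must have the same $t_i$ because cutting an edge of $C_0$ frees both of its ports. Let $J_x$ be the subgraph of $J$ formed by the edges $ab$ with $x(a,b)+x(b,a)>0$, without isolated vertices.

\begin{lemma}[Fractional Lemma]\label{lem:frac}
Let $J$ be an oriented graph on $X^\pm$, where $|X|=r\ge1$. There is a rational balanced function $x$, positive in both directions on every edge of $J_x$, such that the sum of $f(a,b)x(a,b)$ over the ordered adjacent pairs in non-bipartite components of $J_x$ is at least $2r-2\alpha(J)-1$.
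\end{lemma}

\begin{proof}
The balanced functions form a rational polytope, which contains $0$ and is invariant under exchanging the two arguments. Let $x_0$ be the average of its vertices. Then $x_0$ is rational and symmetric, and $J_x\subseteq J_{x_0}$ for every balanced $x$. Obtain $J'$ from $J$ by redirecting the edges of each bipartite component of $J_{x_0}$ so that they all point from one side of that component to the other. Let $c'$ and $f'$ be the functions $c$ and $f$ of $J'$.

Consider the problem of minimizing $\sum c'(a,b)x(a,b)+\sum_iz_i$ over $x,z\ge0$, subject to
\[
\sum_bx(a,b)+z_i=1\quad\text{and}\quad\sum_bx(b,a)+z_i=1\qquad\bigl(i\in X,\ a\in\{(i,-),(i,+)\}\bigr).
\]
Its dual asks to maximize $\sum_aw(a)$, where $w=u+v$, subject to $u(a)+v(b)\le c'(a,b)$ for all ordered adjacent pairs and $w(i,-)+w(i,+)\le1$ for all $i$. By Lemma~\ref{lem:dual}, with $\tau$ exchanging the signs, the optimum is at most $\alpha(J')=\alpha(J)$. Let $(x_1,z)$ be a rational optimal solution. Then $x_1$ is balanced, its values sum to $2r-2\sum_iz_i$, and
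\[
\sum f'(a,b)x_1(a,b)=2r-2\sum_iz_i-2\sum c'(a,b)x_1(a,b)\ge2r-2\alpha(J).
\]
A bipartite component of $J_{x_0}$ contributes to the left side the total outflow of one of its sides minus the total inflow of that side, which is zero. On the other components, $f'=f$.

Now put $x:=(1-\frac1{2r})x_1+\frac1{2r}x_0$. Then $J_x=J_{x_0}$, and $x$ is positive in both directions on its edges. As $x_0$ is symmetric, it contributes nothing to the sum in the statement. That sum is therefore at least $(1-\frac1{2r})(2r-2\alpha(J))\ge2r-2\alpha(J)-1$.
\end{proof}

\smallskip
\noindent\textbf{4.1.3 Sampling Lemma.}

The size of a switch depends on the denominators in Lemma~\ref{lem:frac}, and it must be fixed before the regularity parameter is chosen. We will therefore apply that lemma only to bounded groups of clusters. The following lemma provides the groups. Its proof uses the method of Kleitman and Winston \cite{KW}.

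\begin{lemma}[Sampling Lemma]\label{lem:sample}
Let $1/r\ll\beta$ and $k>r$, and let $R$ be an oriented graph on $[k]^\pm$. Then there is a family $\mathcal X$ of $\lfloor k/r\rfloor$ disjoint $r$-subsets of $[k]$ with
\[
\sum_{X\in\mathcal X}\alpha(R[X^\pm])\le\alpha_{\beta k}(R)+2\beta k.
\]
\end{lemma}

\begin{proof}
For $F\subseteq V(R)$, let $B(F)$ be the set of vertices outside $N(F)$ that have at most $\beta k$ neighbors outside $N(F)$. Then $|B(F)|\le\alpha_{\beta k}(R)$. Every independent set $I$ has a subset $F$ with $|F|\le2/\beta$ and $I\subseteq B(F)$. Indeed, start with $F=\emptyset$, and add a vertex of $I\setminus B(F)$ to $F$ as long as there is one. Since $I\cap N(F)=\emptyset$, each step enlarges $N(F)$ by more than $\beta k$.

Let $i_1,\dots,i_r$ be uniformly random distinct elements of $[k]$, and let $X$ be the set that they form. A subset $F\subseteq X^\pm$ of size at most $2/\beta$ is specified by positions in $[r]$ and signs, in one of at most $(2r+1)^{2/\beta}$ ways. Fix one specification, and condition on the values at its $q\le2/\beta$ positions. This determines $F$. These positions contribute at most $2q\le\beta r/2$ to $|B(F)\cap X^\pm|$. Every other position contributes between $0$ and $2$, and the total of these contributions has mean at most
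\[
\frac{r-q}{k-q}|B(F)|\le\frac rk\,\alpha_{\beta k}(R).
\]
By Hoeffding's inequality and a union bound, the probability that $\alpha(R[X^\pm])>\frac rk\alpha_{\beta k}(R)+\beta r$ is at most $(2r+1)^{2/\beta}e^{-\beta^2r/8}\le\beta/2$. Since $\alpha(R[X^\pm])\le2r$, its expectation is at most $\frac rk\alpha_{\beta k}(R)+2\beta r$. The lemma follows by cutting a random ordering of $[k]$ into intervals of length $r$ and taking expectations.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

Choose constants with
\[
1/n\ll1/k_1\ll\varepsilon,1/k_0\ll1/h\ll1/r\ll\beta\ll\gamma .
\]
For signs $o,o'$, let $D_{o,o'}$ be the digraph on $E(C_0)$ that has an edge from $e$ to $e'\ne e$ if $G$ has an edge from the location of $(e,o)$ to the location of $(e',o')$. Apply Lemma~\ref{lem:reg} to these four digraphs. We obtain clusters $E_1,\dots,E_k$ of a common size $m$, with $(1-\varepsilon)n\le km\le n$. A port $(e,o)$ with $e\in E_i$ has \emph{type} $(i,o)$.

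Define an oriented graph $R$ on $[k]^\pm$ as follows. Put an edge from $(i,o)$ to $(j,o')$ if $i\ne j$, the pair $E_i,E_j$ is $\varepsilon$-regular in all four digraphs, and $D_{o,o'}$ has at least $\beta m^2$ edges from $E_i$ to $E_j$. If both directions between two types qualify, keep only one of them.

\begin{claim}\label{cl:alpha}
We have $m\,\alpha_{\beta k}(R)\le2\alpha_{\gamma n}(G)+24\beta n/\gamma$.
\end{claim}

\begin{proof}
Let $A\subseteq V(R)$ satisfy $\Delta(R[A])\le\beta k$, and let $S$ be the set of locations of the ports whose type is in $A$. Then $|S|\ge m|A|/2$. For each edge of $G[S]$, choose such a port at each end. At most $2km^2$ edges have both ports in one cluster, and at most $4\varepsilon k^2m^2$ have their ports in an irregular pair of clusters. Of the remaining edges, at most $2k^2\cdot2\beta m^2$ have types that are non-adjacent in $R$, and at most $\beta k^2m^2$ have adjacent types. So $G[S]$ has at most $6\beta n^2$ edges, and hence at most $12\beta n/\gamma$ vertices of degree greater than $\gamma n$. Deleting them shows that $|S|\le\alpha_{\gamma n}(G)+12\beta n/\gamma$.
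\end{proof}

We construct a frame step by step, starting from $\cM_0$ with no classes. Call an edge $e$ of $C_0$ \emph{unused} if neither of its ports lies in a class. We maintain the property that $\{(e,-),(e,+)\}$ belongs to the current pairing for every unused $e$.

Let $\mathcal X$ be given by Lemma~\ref{lem:sample}. Consider $X\in\mathcal X$, put $J:=R[X^\pm]$, and suppose that $\alpha(J)<r$. Take $x$ from Lemma~\ref{lem:frac}, with its numbers $t_i$, and let $L$ be a positive integer such that $Lx$ is integral. Up to relabeling $X$, there are finitely many possibilities for $J$, so we may take $L$ bounded in terms of $r$. Put
\[
\ell:=\sum_{i\in X}Lt_i,\qquad q:=2\ell+1,\qquad\nu:=q\ell .
\]
Since $2r-2\alpha(J)-1>0$, we have $x\ne0$. Hence $1\le\ell\le rL$, and $\nu(2\nu+1)\le h$ by the choice of $h$.

\begin{claim}\label{cl:step}
Suppose that every $E_i$ with $i\in X$ has at least $\beta m$ unused edges. Then the frame can be extended so that its value increases by at least $qL(2r-2\alpha(J)-1)$, using at most $2qL$ new edges from each $E_i$ with $i\in X$, and no others.
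\end{claim}

\begin{proof}
Partition $[\ell]$ into sets $Z_i$, $i\in X$, with $|Z_i|=Lt_i$. For each $g\in\mathbb Z_q$ and $j\in Z_i$, we look for a set $B_{g,j}$ of $2\nu+1$ unused edges of $E_i$. The minus ports of these edges receive the \emph{label} $g$, and their plus ports receive the label $g+j\in\mathbb Z_q$. We want the $\nu$ sets $B_{g,j}$ to be disjoint and to satisfy the following requirement.
\begin{itemize}
\item[$(*)$] If two ports have the same label and have types $a,b$ with $ab\in E(J)$, then $G$ has an edge from the location of the first to the location of the second.
\end{itemize}
This imposes nothing on two edges from the same cluster, as $R$ has no edge between their types. Since $q=2\ell+1$, the sets $\{g,g+j\}$ are distinct $2$-subsets of $\mathbb Z_q$. So two edges from different clusters have at most one label in common, and $(*)$ imposes at most one condition on them. That condition asks them to be adjacent in a specified $\varepsilon$-regular bipartite graph of density at least $\beta$ between their clusters. Hence Lemma~\ref{lem:embed} provides the sets $B_{g,j}$.

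Select two edges from each $B_{g,j}$ by Lemma~\ref{lem:switch}. For $g\in\mathbb Z_q$ and $a=(i,o)$, let $T_{g,a}$ be the set of ports of selected edges that have label $g$ and type $a$. Then $|T_{g,a}|=2Lt_i$, and this is non-zero exactly when $a\in V(J_x)$. For each $g$, place a copy of $J_x$ on the non-empty sets $T_{g,a}$, and put $y(T_{g,a},T_{g,b}):=Lx(a,b)$ for $a,b$ adjacent in $J_x$. These numbers are positive integers. Property (F1) follows from $(*)$, and (F2) holds because $x$ is balanced. Two ports of the same sign coming from one set $B_{g,j}$ have the same label and type, so they lie in the same class.

Lemma~\ref{lem:switch} now gives a Hamiltonian pairing that satisfies (F3) on the new classes. The pairs in the old classes are unchanged, as are the pairs of the edges that remain unused. Adding the $q$ copies of $J_x$ to $\Gamma$ therefore gives a frame. By Lemma~\ref{lem:frac}, each copy adds at least $L(2r-2\alpha(J)-1)$ to the value. We have used $2qLt_i\le2qL$ edges of $E_i$.
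\end{proof}

The members of $\mathcal X$ are disjoint, so for each such $X$ we can apply Claim~\ref{cl:step}
\[
\left\lfloor\frac{(1-\beta)m}{2qL}\right\rfloor\ge\frac{(1-2\beta)m}{2qL}
\]
times. This increases the value by at least
\[
(1-2\beta)m\bigl(r-\alpha(J)-\tfrac12\bigr)\ge m\bigl(r-\alpha(R[X^\pm])\bigr)-3\beta rm .
\]
If $\alpha(R[X^\pm])\ge r$, then the right side is negative, and we do nothing for this $X$. Note that $mr\lfloor k/r\rfloor\ge(1-\beta)n$. Summing over $\mathcal X$ and using Lemma~\ref{lem:sample} and Claim~\ref{cl:alpha}, we see that the final frame has value at least
\[
(1-\beta)n-m\,\alpha_{\beta k}(R)-5\beta n\ge n-2\alpha_{\gamma n}(G)-\Bigl(6\beta+\frac{24\beta}{\gamma}\Bigr)n\ge n-2\alpha_{\gamma n}(G)-2\gamma n .
\]
By Lemma~\ref{lem:direction}, $G$ has a traversed Hamilton cycle $C$ with
\[
\sigma^+(C)=\frac{n+f(C)}2\ge n-\alpha_{\gamma n}(G)-\gamma n .
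\]
This proves Theorem~\ref{thm:main}.\qed

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:degrees}}]
The first assertion is Theorem~\ref{thm:main} with $\gamma/2$ in place of $\gamma$, since $\alpha_s(G)\le\rho(G)+s$. For the second, write $\rho=\rho(G)$ and choose $S$ with $|S|-\Delta(G[S])=\rho$. Then $|S|\ge\rho$. Every vertex of $S$ is non-adjacent to at least $\rho-1$ other vertices of $S$, and so has degree at most $n-\rho$ in $G$.

(i) If $d>n-\rho$, then all vertices of degree at least $d$ lie outside $S$, so there are at most $n-\rho<d$ of them.

(ii) If $\rho=1$, then $d\le n-1=n-\rho$. Otherwise $S$ contains two non-adjacent vertices, and again $d\le n-\rho$.

(iii) Let $z$ be a vertex of minimum degree. If $S$ contains a vertex $y\ne z$ that is not adjacent to $z$, then $n-\delta(G)\le d(y)\le n-\rho$. Otherwise $S\subseteq N(z)\cup\{z\}$. In that case either $z\in S$ and $\rho=1\le\delta(G)$, or $\rho\le|S|\le\delta(G)$.
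\end{proof}

\section{Proof of Theorem~\ref{thm:ore}}\label{sec:ore}

In this section, a \emph{cycle factor} of $G$ is a permutation $\pi$ of $V(G)$ such that every vertex $v$ is adjacent to $\pi(v)$. Cycles of length two are allowed. We write $|\pi|$ for the number of cycles of $\pi$, and put $c(\pi):=\sum_vc(v,\pi(v))$.

\subsection{Preparation for Theorem~\ref{thm:ore}}

We first find many cycle factors with few backward edges, then combine them into one with few cycles, and finally connect these cycles.

\begin{lemma}[Factor Lemma]\label{lem:factors}
Let $d\ge1$ be an integer, and let $G$ be an oriented graph on $n$ vertices with $\sigma_2(G)\ge n+4d$. Then $G$ has cycle factors $\pi_1,\dots,\pi_d$, no two of which use the same edge, with $c(\pi_i)\le\alpha_{2d}(G)$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that fewer than $d$ factors have been chosen, and obtain $J$ from $G$ by deleting their edges. Each vertex loses at most $2d$ edges. So every independent set $I$ of $J$ has $\Delta(G[I])\le2d$, and $\alpha(J)\le\alpha_{2d}(G)$.

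Suppose that $J$ has no cycle factor. By Hall's theorem, some set $A$ has $|N_J(A)|<|A|$. The set $I:=A\setminus N_J(A)$ is independent in $J$, and $N_J(I)\subseteq N_J(A)\setminus A$. Hence $|N_J(I)|<|I|$, and so $|N_J(I)|<n/2$. Since $\delta(G)\ge\sigma_2(G)-(n-1)\ge4d+1$, we have $|I|>\delta(J)\ge2d+1$. Thus $I$ contains two vertices that are non-adjacent in $G$. One of them has degree at least $n/2+2d$ in $G$, and hence at least $n/2$ in $J$, a contradiction.

So $J$ has a cycle factor. Choose one, $\pi$, with $c(\pi)$ minimum. By duality for the assignment problem, there are $u,v$ with $u(a)+v(b)\le c(a,b)$ for all ordered adjacent pairs of $J$ and with $\sum_aw(a)=c(\pi)$, where $w=u+v$. Adjacent vertices satisfy $w(a)+w(b)\le c(a,b)+c(b,a)=1$. Lemma~\ref{lem:dual}, with $\tau=\pi$, gives $c(\pi)\le\alpha(J)\le\alpha_{2d}(G)$.
\end{proof}

The next lemma is a weighted version of the theorem of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} that a random cycle factor of a $d$-regular digraph has $O(n\log d/d)$ cycles on average. We follow their entropy argument, which builds on \cite{Rad}; inequality \eqref{eq:entropy} below is essentially theirs.

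\begin{lemma}[Mixing Lemma]\label{lem:mix}
Let $\pi_1,\dots,\pi_d$ be cycle factors of an oriented graph $G$ on $n$ vertices, no two of which use the same edge, and let $\overline c$ be the average of the numbers $c(\pi_i)$. For every $\kappa>0$, there is a cycle factor $\pi$ of $G$ with
\[
c(\pi)+\kappa|\pi|\le\overline c+3\kappa\,\frac nd\log(d+1).
\]
\end{lemma}

\begin{proof}
The arcs $(v,\pi_i(v))$ form a digraph $D$ in which all indegrees and outdegrees are $d$. Let $A(a,b):=2^{-c(a,b)/\kappa}$ if $(a,b)$ is an arc of $D$, and $A(a,b):=0$ otherwise. Write $A(a,b)=\lambda_aB(a,b)\mu_b$ as in Lemma~\ref{lem:per}, and put $\Lambda:=\prod_a\lambda_a\mu_a$. The AM--GM inequality, applied to each row of $B$, gives
\[
2^{-\overline c/\kappa}=\prod_{(a,b)\in D}A(a,b)^{1/d}=\Lambda\prod_{(a,b)\in D}B(a,b)^{1/d}\le\Lambda d^{-n}.
\]
Hence $\operatorname{per}A=\Lambda\operatorname{per}B\ge(d/e)^n2^{-\overline c/\kappa}$. Among the permutations that use only arcs of $D$, choose $\pi$ at random with probability $2^{-c(\pi)/\kappa}/\operatorname{per}A$. Its entropy satisfies
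\begin{equation}\label{eq:gibbs}
H(\pi)=\log\operatorname{per}A+\frac{\mathbb E\,c(\pi)}\kappa\ge n\log\frac de+\frac{\mathbb E\,c(\pi)-\overline c}\kappa .
\end{equation}

Reveal the values $\pi(v)$ in a uniformly random order of the vertices, independent of $\pi$. When $v$ is reached, let $N_v$ be the number of its out-neighbors in $D$ that have not yet appeared as values. At most one of them would complete a cycle. Give it weight $2$, and give the others weight $1$. By concavity of the logarithm, a distribution $(p_j)$ and positive weights $(\omega_j)$ satisfy $\sum_jp_j\log(\omega_j/p_j)\le\log\sum_j\omega_j$. So, given the order and the values revealed so far, the entropy of $\pi(v)$ plus the probability that it completes a cycle is at most $\log(N_v+1)$.

For fixed $\pi$, the number $N_v$ is uniform on $[d]$, since it is the position of $v$, counted from the end, among the $d$ preimages of its out-neighbors. Every cycle is completed exactly once, so the chain rule gives
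\begin{equation}\label{eq:entropy}
H(\pi)+\mathbb E|\pi|\le\frac nd\log\bigl((d+1)!\bigr).
\end{equation}
Finally, $(d+1)!\,(e/d)^d\le(d+1)e\sqrt d\le(d+1)^3$. Thus \eqref{eq:gibbs} and \eqref{eq:entropy} show that the required inequality holds in expectation.
\end{proof}

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $0<\eta\le1$, and let $G$ be an oriented graph on $n\ge3$ vertices with $\sigma_2(G)\ge(1+\eta)n$. For every cycle factor $\pi$ of $G$, there is a traversed Hamilton cycle $C$ with
\[
\sigma^-(C)\le c(\pi)+\frac{8|\pi|}\eta+\frac{16\ln n}{\eta^2}.
\]
\end{lemma}

\begin{proof}
Put $p:=|\pi|$ and $r:=\lceil6p/\eta+16\eta^{-2}\ln n\rceil$. It suffices to achieve $\sigma^-(C)\le c(\pi)+r+p$. If $r>n$, then any Hamilton cycle will do, and one exists by Ore's theorem. Otherwise, let $X$ be a uniformly random $r$-subset of $V(G)$, so that $\pi(X)$ is uniform as well. We have $2ne^{-\eta^2r/8}\le2/n<1$. By Hoeffding's inequality, we can therefore fix $X$ so that every vertex $v$ has at least $d(v)r/n-\eta r/4$ neighbors in each of $X$ and $\pi(X)$.

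Extend $X$ to a set $Y$ that meets every cycle of $\pi$, with $|Y|\le r+p$. Deleting the arcs $(v,\pi(v))$ with $v\in Y$ splits $\pi$ into $|Y|$ traversed paths. Their last vertices form $Y$, and their first vertices form $\pi(Y)$. Define a digraph on these paths, with an edge from $P$ to $Q\ne P$ if the last vertex of $P$ is adjacent to the first vertex of $Q$. If $P\ne Q$ and there is no such edge, then
\[
d^+(P)+d^-(Q)\ge\frac{\sigma_2(G)r}n-\frac{\eta r}2-2\ge r+3p-2\ge|Y|.
\]
By Lemma~\ref{lem:woodall}, this digraph has a directed Hamilton cycle. It joins the paths into a Hamilton cycle of $G$ without reversing any of them, using $|Y|\le r+p$ connecting edges.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:ore}}

We may assume that $\eta\le1$. By Ore's theorem and by enlarging $K$, we may also assume that $n$ is large in terms of $\eta$. Put $d:=\lfloor\min\{s/2,\eta n/4\}\rfloor$. Then $d\ge1$, $2d\le s$, $4d\le\eta n$ and $d\ge\eta s/8$. Apply Lemma~\ref{lem:factors}, then Lemma~\ref{lem:mix} with $\kappa=8/\eta$, and then Lemma~\ref{lem:connect}. We obtain a traversed Hamilton cycle $C$ with
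\[
\sigma^-(C)\le\alpha_{2d}(G)+\frac{24n\log(d+1)}{\eta d}+\frac{16\ln n}{\eta^2}\le\alpha_s(G)+\frac{208}{\eta^2}\cdot\frac{n\log s}s .
\]
Here we used that $\ln n\le\log n\le n\log s/s$ for $2\le s\le n$ and $n\ge4$. This proves the first assertion. The second follows by taking $s=\lceil\sqrt{n\log n}\rceil$ and using $\alpha_s(G)\le\rho(G)+s$.\qed

\section{Concluding remarks}\label{sec:remarks}

The following construction shows that an error term of order $n/s$ is needed in Theorem~\ref{thm:ore}. For $s=0$, it shows that the independence number cannot replace $\alpha_{\gamma n}$ in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:circle}
Let $s\ge0$ and $t\ge2$ be integers, and put $m:=\max\{1,2s\}$ and $n:=7mt$. There is an oriented graph $G$ on $n$ vertices with $\delta(G)\ge4n/7$ in which every Hamilton cycle $C$ satisfies
\[
\smax(C)\le n-\alpha_s(G)-\frac n{49m}.
\]
\end{proposition}

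\begin{proof}
Take $t$ disjoint blocks, each containing $m$ vertices at each of the levels $0,1,\dots,6$. Join two vertices of the same block if their levels differ. Join two vertices of different blocks if the difference of their levels is not $0$ or $\pm1$ modulo $7$. Direct every edge towards the higher level. Then $\delta(G)\ge4n/7$. Within one block, a set inducing maximum degree at most $s$ either lies in one level or has at most $2s$ vertices. Hence $\alpha_s(G)\le mt=n/7$.

Traverse a Hamilton cycle $C$ in either direction. To a step from a vertex $x$ at level $i$ to a vertex $y$ at level $j$, assign the length $j-i+7c(x,y)$. The lengths sum to $7\sigma^-(C)$. Every step has length at least $1$. There are at least $t$ steps between different blocks, and these have length at least $2$. Thus $\sigma^-(C)\ge(n+t)/7\ge\alpha_s(G)+n/(49m)$.
\end{proof}

The error term in Corollary~\ref{cor:degrees} cannot be removed altogether either. Take a transitive tournament on $A\cup B$, where $|A|,|B|\ge2$ and all edges between the two sets point from $A$ to $B$. Add a vertex $z_1$ with an edge to each vertex of $A$, and a vertex $z_2$ with an edge to each vertex of $B$. The resulting oriented graph $G$ is Hamiltonian, and its complement is a tree, so $\rho(G)=2$. In either direction, a Hamilton cycle uses a backward edge to enter $z_1$, another to enter $z_2$, and a third to pass from $B$ to $A$. Hence $\smax(C)\le n-\rho(G)-1$.

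This example has $\sigma_2(G)=n-2$. We know of no such example under Ore's condition, and we have been unable to prove or disprove the following statement.

\begin{conjecture}\label{conj:rho}
Every oriented graph $G$ on $n\ge3$ vertices with $\sigma_2(G)\ge n$ has a Hamilton cycle $C$ with $\smax(C)\ge n-\rho(G)$.
\end{conjecture}

The inequalities in Corollary~\ref{cor:degrees}(i)--(iii) hold for every $n$, so Conjecture~\ref{conj:rho} would imply both parts of Conjecture~\ref{conj:Ai}. Our results prove it up to $o(n)$, and up to $O_\eta(\sqrt{n\log n})$ when $\sigma_2(G)\ge(1+\eta)n$.

\begin{thebibliography}{99}

\bibitem{Ai} J. Ai, Q. Guo, G. Gutin, Y. Lan, Q. Shao, A. Yeo and Y. Zhou, Oriented discrepancy of Hamilton cycles in oriented graphs satisfying Ore-type condition, arXiv:2501.05968.

\bibitem{AS} N. Alon and A. Shapira, Testing subgraphs in directed graphs, \emph{J. Comput. System Sci.} 69 (2004), 354--382.

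\bibitem{BCJP} J. Balogh, B. Csaba, Y. Jing and A. Pluh\'ar, On the discrepancies of graphs, \emph{Electron. J. Combin.} 27 (2020), P2.12.

\bibitem{BT} S. Bessy and S. Thomass\'e, Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture, \emph{Combinatorica} 27 (2007), 659--667.

\bibitem{CCWWY} Y. Chang, Y. Cheng, Z. Wang, S. Wei and J. Yan, An Ore-type theorem for oriented discrepancy of Hamilton cycles, arXiv:2603.18915.

\bibitem{CS} P. Charbit and A. Seb\H{o}, Cyclic orders: equivalence and duality, \emph{Combinatorica} 28 (2008), 131--143.

\bibitem{CDGHMM} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, Cycle-factors of regular graphs via entropy, arXiv:2507.19417.

\bibitem{Egorychev} G. P. Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} 42 (1981), 299--305.

\bibitem{EFLS} P. Erd\H{o}s, Z. F\"uredi, M. Loebl and V. T. S\'os, Discrepancy of trees, \emph{Studia Sci. Math. Hungar.} 30 (1995), 47--57.

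\bibitem{Falikman} D. I. Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981), 931--938.

\bibitem{FL} A. Freschi and A. Lo, An oriented discrepancy version of Dirac's theorem, \emph{J. Combin. Theory Ser. B} 169 (2024), 338--351.

\bibitem{GM} T. Gallai and A. N. Milgram, Verallgemeinerung eines graphentheoretischen Satzes von R\'edei, \emph{Acta Sci. Math. (Szeged)} 21 (1960), 181--186.

\bibitem{Gerke} S. Gerke, Q. Guo, G. Gutin, Y. Hao, W. Veeranonchai and A. Yeo, Backward arcs in Hamilton oriented cycles and paths in directed graphs with independence number two, arXiv:2603.22993.

\bibitem{GKM} L. Gishboliner, M. Krivelevich and P. Michaeli, Oriented discrepancy of Hamilton cycles, \emph{J. Graph Theory} 103 (2023), 780--792.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

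\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, J\'anos Bolyai Math. Soc., Budapest, 1996, 295--352.

\bibitem{Ore} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960), 55.

\bibitem{Rad} J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{SK} R. Sinkhorn and P. Knopp, Concerning nonnegative matrices and doubly stochastic matrices, \emph{Pacific J. Math.} 21 (1967), 343--348.

\bibitem{Woodall} D. R. Woodall, Sufficient conditions for circuits in graphs, \emph{Proc. London Math. Soc.} (3) 24 (1972), 739--755.

\end{thebibliography}

\end{document}
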